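\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{subsection}

\newcommand\Fq{\mathbb{F}_q}
\newcommand\Ql{\bar{\mathbb{Q}}_\ell}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\bbE{\mathbb{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\TT{\mathcal{T}}
\newcommand\pH{{}^{\mathrm{p}}\mathcal{H}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\id{\mathrm{id}}
\newcommand\inv{\mathrm{inv}}
\newcommand\tr{\mathrm{tr}}
\newcommand\res{\mathrm{res}}
\newcommand\Frob{\mathrm{Frob}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Swan{Swan}
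\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Var{Var}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hall, Keating and Roditty-Gershon on the variance, as $q\to\infty$, of sums in arithmetic progressions of the von Mangoldt function of an $L$-function over $\Fq(t)$. The main term is the trace of a permutation on a space of tensors, and a single Frobenius element suffices to show that these tensors are invariant under the general linear group. This replaces the Tannakian monodromy groups, equidistribution theorems and matrix integrals of earlier proofs. It also removes the big-monodromy hypothesis for every square-free modulus of degree at least two.
\end{abstract}

\title[Variance without equidistribution]{Variance of sums in arithmetic progressions for higher degree $L$-functions in $\mathbb{F}_q[t]$, without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
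\maketitle


\section{Introduction}

\subsection{Analytic motivation}

Divide the sum $\sum_{n\le X}\Lambda(n)$ among the reduced residue classes modulo $c$. Hooley \cite{Hooley} conjectured that the squared deviations from the mean add up to about $X\log c$. For an $L$-function of degree at least two, one expects the variance to grow with the modulus at first and then to level off. Bui, Keating and Smith \cite{BKS} found such a change of regime for short intervals, assuming the Riemann hypothesis and a pair-correlation conjecture.

\subsection{Function-field analogue}

Over $\Fq[t]$ these questions can be answered in the limit $q\to\infty$. Keating and Rudnick \cite{KR} did so for the usual von Mangoldt function, and Hall, Keating and Roditty-Gershon \cite{HKR} did so for that of a Galois representation. The main results of \cite{HKR} are a general variance formula, conditional on big monodromy, and an unconditional formula for a family of Jacobians (Theorems 6.6.1 and 8.3.1 there). They are contained in our Theorems~\ref{thm:variance} and~\ref{thm:application} respectively.

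Here is a special case. Let $q$ be odd, and let $S_{n,c}(A)$ be the sum of the von Mangoldt function of the Legendre curve $y^2=x(x-1)(x-t)$ over the monic $f\equiv A\bmod c$ of degree $n$. Let $A$ vary uniformly over the $\phi(c)$ invertible classes.

\begin{theorem}\label{thm:intro}
If $c$ is square free and $\deg(c)\ge2$, then
$$
\frac{\phi(c)}{q^{2n}}\cdot\Var_A[S_{n,c}(A)]
=\min\{n,\ 2\deg(c)-\deg\gcd(c,t^2-t)\}+O(q^{-1/2}).
$$
\end{theorem}

\noindent
In \cite{HKR} the limit is obtained when $\deg(c)>900$ and $\gcd(c,t^2-t)=t$.

\subsection{Underlying invariance theorem}

The proof in \cite{HKR} divides the Dirichlet characters into one-parameter families. It determines the Tannakian group of almost every family, using a classification theorem of Zarhin, and then applies Katz's equidistribution theorem \cite{Katz:CE} uniformly.

The simplest earlier proof we know, and the closest to ours, is that of Forey, Fres\'an and Kowalski \cite{FFK}, who treat the Legendre curve for $\deg(c)\ge4$. They work on the whole torus of units modulo $c$. This requires a stratified vanishing theorem, which rests on quantitative sheaf theory \cite{QST}, then Tannakian groups with their Frobenius classes, then an equidistribution theorem, and finally a determination of the group from its moments. See \cite{Zurbuchen,BS} for recent developments of that theory.

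We compute the variance without averaging over characters. The trace formula expresses its main term through a space $\TT$ of linear forms on $(V\otimes V^*)^{\otimes n}$, where $V$ is the cohomology of \emph{one} twist of the representation. We show that $\TT$ is the space of all $\GL(V)$-invariant forms, using two observations.
\begin{enumerate}
\item The Lie algebra $\fsl(V)$ is the cohomology of a single simple perverse sheaf, because $(t-x)/(t-y)\bmod c$ determines $x$ and $y$ when $x\ne y$. Hence, if one non-zero element of $\fsl(V)$ preserves $\TT$, then all of $\fsl(V)$ annihilates $\TT$.
\item Frobenius preserves $\TT$, and for a suitable twist no power of it is a scalar. The Lie algebra of its Zariski closure supplies the required element.
\end{enumerate}
The main term then counts the hook partitions of $n$ with at most $\dim(V)$ rows. Only finitely many sheaves enter the estimate, so no uniform bound on Betti numbers is needed. Our inputs are Deligne's Riemann hypothesis, the basic theory of perverse sheaves, and Schur--Weyl duality. We do not reprove the equidistribution theorems of \cite{HKR,FFK}, which give more than the variance.

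Several ideas are borrowed. The embedding $x\mapsto t-x$ in the torus, and the use of its Sidon property, come from \cite{FFK}. Observation (1) is modelled on the proof of Larsen's alternative \cite[Ch.~2]{Katz:MMP}. The integrality argument for (2) is adapted from Katz's treatment of finite monodromy \cite[Ch.~8]{Katz:CE}. For short intervals, Rodgers \cite{Rodgers} expressed variances through characters of the symmetric group, and Hast and Matei \cite{HM} expressed them as traces on cohomology. The short-interval analogue of $\TT$ is identified in \cite{HM,Sawin} as a consequence of Katz's monodromy theorems.

\subsection{Overview}

In \S\ref{sec:framework} we fix notation and list the results we quote. In \S\ref{sec:statement} we state the invariance theorem, and in \S\ref{sec:sums} we deduce the variance formula from it. We prove the invariance theorem in \S\ref{sec:invariance} and turn to Jacobians in \S\ref{sec:application}.


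\section{Framework}\label{sec:framework}

\subsection{Notation}\label{subsec:notation}

Fix a finite field $k_0$ of characteristic $p$, a prime $\ell\ne p$, and an isomorphism $\iota\colon\Ql\to\mathbb{C}$, by which we identify the two fields. Let $k=\Fq$ range over the finite extensions of $k_0$, and let $k_m/k$ be the extension of degree $m\ge1$. Frobenius means geometric Frobenius. Cohomology, stalks, $\Hom$ and composition factors are taken over $\bar k$.

Fix $n\ge1$ and a monic square-free $c\in k_0[t]$ of degree $d\ge1$, with zeros $a_1,\ldots,a_d\in\bar k$. Let $G$ be the torus over $k_0$ with $G(k)=(k[t]/c)^\times$, and let $\phi(c)=|G(k)|$. The characters of $G(k)$ are the Dirichlet characters modulo $c$.

Let $\rho$ be a continuous, finitely ramified, $r$-dimensional $\Ql$-representation of the Galois group of $k_0(t)$. A Dirichlet character $\chi$ is \emph{heavy} if $\rho\otimes\chi$ is geometrically trivial. As in \cite[\S6]{HKR}, we assume:
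\begin{itemize}
\item[(H)] $\rho$ is geometrically simple and punctually $\iota$-pure of weight $w$, and for every $k$, no non-trivial character of $G(k)$ is heavy.
\end{itemize}
The last condition is automatic if $r>1$.

Put $\Lambda_\rho(\pi^m)=\deg(\pi)\Tr(\Frob_\pi^m\mid\rho^{I(\pi)})$ for $\pi\in k[t]$ monic irreducible and $m\ge1$, and put $\Lambda_\rho(f)=0$ for all other monic $f$. Let $\MM_n\subset k[t]$ be the set of monic polynomials of degree $n$. We study the mean $\bbE_A$ and variance $\Var_A$, for $A$ uniform in $G(k)$, of
$$
S_{n,c}(A)=\sum_{f\in\MM_n,\ f\equiv A\bmod c}\Lambda_\rho(f).
$$
Implied constants depend only on $\rho$, $c$ and $n$.

Let $U=\mathbb{A}^1[1/c]$, and let $\FF$ be the middle-extension sheaf of $\rho$ on $U$. Let $R$ be the degree of the $L$-function of $\rho$ with the Euler factors at $c$ and $\infty$ removed, written $r_{\mathcal C}(\rho)$ in \cite{HKR}. It is minus the Euler characteristic of $\FF$, so the Grothendieck--Ogg--Shafarevich formula gives
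\begin{equation}\label{eq:R}
R=(d-1)r+\sum_{x\in U(\bar k)}(r-\dim\FF_x)+\Swan(\rho).
\end{equation}
Twisting $\FF$ by a tame lisse sheaf of rank one does not change this number.

A Tate twist by $(1+w)/2$ divides $S_{n,c}(A)$ by $q^{n(1+w)/2}$. In all proofs before \S\ref{sec:application} we therefore \emph{normalize $w=-1$}. Then $\FF[1]$ is perverse, geometrically simple and pure of weight zero. Its Verdier dual is $\FF'[1]$, where $\FF'$ is the middle extension of $\rho^\vee(1)$, and the trace functions of $\FF$ and $\FF'$ are complex conjugates \cite[1.8.1]{Katz:MMP}.

\subsection{Perverse sheaves}

Besides the trace formula, the K\"unneth formula and Verdier duality, we use the following facts. Weights are $\iota$-weights, for which see also \cite[Ch.~I--III]{KW}. All weights that occur are integers.
\begin{itemize}
\item[(F1)] If $f$ is affine with fibers of dimension $\le e$ and $N$ is perverse, then $Rf_!N$ lies in perverse degrees $[0,e]$ and $Rf_*N$ in perverse degrees $[-e,0]$ \cite[4.1.1, 4.1.2, 4.2.4]{BBD}.
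\item[(F2)] Over $\bar k$, simplicity of perverse sheaves is preserved by external products, and by $f^*[e]$ for $f$ smooth and surjective with connected fibers of dimension $e$ \cite[\S\S4.2--4.3]{BBD}. The composition factors of a perverse sheaf over $k$ are defined over a finite extension \cite[5.3.9]{BBD}.
\item[(F3)] Having integer weights $\le v$ is preserved by $Rf_!$ \cite[3.3.1, 3.3.10]{WeilII} and by perverse truncation \cite[5.4.1]{BBD}. A perverse sheaf of weights $\le0$ has a subobject of weights $\le-1$ with geometrically semisimple quotient \cite[5.3.5, 5.3.8]{BBD}.
\item[(F4)] The trace functions of a complex over all finite extensions determine its class in the Grothendieck group \cite[1.1.2]{Laumon}.
\end{itemize}

\subsection{Convolution}

For complexes $K,B$ on $G$, let $K*B$ be the direct image with compact supports of $K\boxtimes B$ under multiplication. This product is associative and commutative, and its unit is the skyscraper sheaf $\delta$ at $1$. Let $B^\vee$ be the Verdier dual of $\inv^*B$, where $\inv(g)=g^{-1}$. The stalk of $K*B$ at $1$ is $R\Gamma_c(G,K\otimes\inv^*B)$, so duality gives
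\begin{equation}\label{eq:adjunction}
\Hom(K*B,\delta)=H^0_c(G,K\otimes\inv^*B)^*=\Hom(K,B^\vee).
\end{equation}
Let $e_B\colon B^\vee*B\to\delta$ correspond to the identity. Then $f\colon K\to B^\vee$ corresponds to $e_B\circ(f*\id)$.

Let $i\colon U\to G$ be the closed immersion $x\mapsto t-x$, and put
$$
M=i_*\FF[1],\qquad K_1=M*M^\vee,\qquad K_n=K_1*\cdots*K_1\quad(n\text{ factors}).
$$
These have weights $\le0$ by (F3). We write $\tr\colon K_1\to\delta$ for $e_M$, and $\sigma$ for the automorphism of $K_n$ which permutes its $n$ factors cyclically. Both are defined over $k_0$.

\subsection{Dirichlet characters}

Evaluation at $a_1,\ldots,a_d$ identifies $G$ with $\Gm^d$ over $\bar k$. A tuple $\chi=(\chi_1,\ldots,\chi_d)$ of tame characters of finite order of $\pi_1(\mathbb{G}_{m,\bar k})$ thus defines a Kummer sheaf $\LL_\chi$ on $G$. For $k$ large enough, it is the sheaf whose trace function is a character of $G(k)$, also written $\chi$. The next lemma is due to Katz--Laumon and Gabber--Loeser (see \cite[2.3.2]{GL}); we recall the proof.

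\begin{lemma}\label{lem:generic}
Given finitely many complexes $K$ on $G$, the maps
\begin{equation}\label{eq:forget}
H^*_c(G,K\otimes\LL_\chi)\to H^*(G,K\otimes\LL_\chi)
\end{equation}
are bijective provided each $\chi_j$ avoids a finite set depending on $\chi_1,\ldots,\chi_{j-1}$.
\end{lemma}

\begin{proof}
Let $K$ be a complex on $\Gm\times Y$, and let $\jmath$ be the inclusion in $\mathbb{P}^1\times Y$. For $z=0,\infty$, the restriction of $R\jmath_*(K\otimes\LL_{\chi_1})$ to $\{z\}\times Y$ is the cohomology of the inertia group $I(z)$ with values in $R\Psi_z(K)\otimes\chi_1$. The nearby cycles $R\Psi_z(K)$ are constructible \cite[Th.~finitude, 3.2]{SGA}, so their stalks are representations of bounded dimension over one finite extension $E/\mathbb{Q}_\ell$. Only finitely many roots of unity have bounded degree over $E$. Hence, if $\chi_1$ has large order, $\chi_1^{-1}$ is a subquotient of no stalk, and the inertia cohomology vanishes. The direct images of $K\otimes\LL_{\chi_1}$ on $Y$ with and without supports then agree. Repeat the argument with this direct image and the next coordinate.
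\end{proof}


\section{Statement of Invariance}\label{sec:statement}

Call $\chi$ \emph{admissible} if \eqref{eq:forget} is bijective for every composition factor of every perverse cohomology sheaf of
$$
M,\quad M^\vee,\quad K_1,\quad K_n,\quad K_n^\vee.
$$
Such characters exist by Lemma~\ref{lem:generic}. Fix one, and put $\omega(K)=H^0_c(G,K\otimes\LL_\chi)$.

By (F1), the twist by $\LL_\chi$ of each of these factors has cohomology only in degree zero. So $\omega$ is exact on perverse sheaves built from them, and $\omega(K)=\omega(\pH^0K)$ functorially for complexes built from them. By the K\"unneth formula, $\omega$ turns convolutions of such complexes into tensor products, compatibly with permutations of the factors.

Under the K\"unneth isomorphism, restriction to the stalk at $1$ is the cup product. Hence the pairing $\omega(e_B)$ is \eqref{eq:forget} followed by Poincar\'e duality, and it identifies $\omega(B^\vee)$ with $\omega(B)^*$ for $B=M$ and $B=K_n$. With $V=\omega(M)$ we obtain
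$$
\dim(V)=R,\qquad \omega(K_1)=V\otimes V^*=\End(V),\qquad W:=\omega(K_n)=(V\otimes V^*)^{\otimes n},
$$
and $\omega(\tr)$ is the trace. Both $V$ and $V^*$ have weights $\le0$, so $V$ is pure of weight zero. We write $\theta_\chi\in\GL(V)$ for the Frobenius of a finite field over which $\chi$ is defined.

Let $H=\HH^0(K_n)_1$, so that $H^*=\Hom(K_n,\delta)$. Let $\res\colon W\to H$ be restriction to the stalk at $1$. A morphism $\tau\colon K_n\to\delta$ gives the linear form $\omega(\tau)=\tau\circ\res$ on $W$, and we put
$$
\TT=\{\,\omega(\tau):\tau\in H^*\,\}\subseteq W^*.
$$
Thus $\TT$ is the dual of $\res(W)$.

There are $n!$ \emph{contractions} $K_n\to\delta$, obtained by matching the factors $M$ with the factors $M^\vee$ and applying $\tr$ to each pair. They are defined over $k_0$. By Schur--Weyl duality \cite[Lect.~6]{FH}, their images in $\TT$ span the space of $\GL(V)$-invariant forms on $W$.

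\begin{theorem}\label{thm:invariance}
Suppose that $d\ge2$, or that $d=1$ and the Mellin transform of $\rho$ has big monodromy. Then $\TT=(W^*)^{\GL(V)}$ for some admissible $\chi$.
\end{theorem}

\noindent
See \S\ref{subsec:proof-invariance} for the proof. For $d=1$, big monodromy in the sense of \cite{HKR} means that the geometric Tannakian group of $\FF[1]$ on $U\simeq\Gm$ is $\GL_R$. We include this case only so as to cover the whole statement of \cite{HKR}, and it is the only place where such a group appears.


\section{Sums in Arithmetic Progressions}\label{sec:sums}

In this section we deduce the main theorem from Theorem~\ref{thm:invariance}.

\begin{theorem}\label{thm:variance}
Suppose $\rho$ satisfies {\rm(H)}. If $\deg(c)=1$, suppose also that the Mellin transform of $\rho$ has big monodromy. Then, for each $n\ge1$,
$$
\phi(c)\cdot\bbE_A[S_{n,c}(A)]=\sum_{\substack{f\in\MM_n\\ \gcd(f,c)=1}}\Lambda_\rho(f)
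\quad\text{and}\quad
\frac{\phi(c)}{q^{n(1+w)}}\cdot\Var_A[S_{n,c}(A)]=\min\{n,R\}+O(q^{-1/2}).
$$
\end{theorem}

\subsection{Trace formula}

For $g\in G(k)$, put $s(g)=\sum_A S_{n,c}(gA)\overline{S_{n,c}(A)}$. Then
\begin{equation}\label{eq:var}
\phi(c)\cdot\Var_A[S_{n,c}(A)]=s(1)-\frac1{\phi(c)}\sum_{g\in G(k)}s(g).
\end{equation}

\begin{lemma}\label{lem:trace}
$s(g)$ is the alternating trace of $\sigma\Frob_q$ on the stalk $(K_n)_g$.
\end{lemma}

\begin{proof}
For $x\in k_n$, let $f_x=\prod_{j=0}^{n-1}(t-x^{q^j})$. The polynomials $f_x$ are the prime powers $\pi^m\in\MM_n$, each obtained $\deg(\pi)$ times. Hence $S_{n,c}(A)$ is the sum of $\Tr(\Frob_{q^n}\mid\FF_x)$ over the $x\in U(k_n)$ with $f_x\equiv A\bmod c$.

The stalk $(K_n)_g$ is the compactly supported cohomology of $(\FF\boxtimes\FF')^{\boxtimes n}[2n]$ on the subvariety $\prod_j i(x_j)/i(y_j)=g$ of $(U^2)^n$. The map $\sigma\Frob_q$ is the Frobenius of a twisted form of this variety, so the trace formula applies to it. Its fixed points correspond to the pairs $x,y\in U(k_n)$ with $f_x\equiv gf_y\bmod c$. The local term at such a pair is $\Tr(\Frob_{q^n}\mid\FF_x)\,\overline{\Tr(\Frob_{q^n}\mid\FF_y)}$.
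\end{proof}

\subsection{Key estimate}

We first show that $K_n$ is perverse up to constant sheaves.

\begin{lemma}\label{lem:perverse}
Let $N$ be a geometrically simple perverse sheaf on $G$ over a finite field, and suppose $N$ is not geometrically constant. Then $M*N$ and $M^\vee*N$ are perverse. Consequently $\pH^jK_n$ vanishes for $j<0$ and has only constant composition factors for $j>0$.
\end{lemma}

\begin{proof}
Let $\mu\colon U\times G\to G$ be the map $(x,g)\mapsto i(x)g$, which is isomorphic to the projection. By (F1), $M*N=R\mu_!(\FF[1]\boxtimes N)$ lies in perverse degrees $0$ and $1$. Suppose that its $\pH^1$ has a simple quotient $N'$ over $\bar k$. Adjunction gives a non-zero map
$$
\FF[1]\boxtimes N\to\mu^!N'[-1]\simeq\mu^*N'[1],
$$
which is an isomorphism because both sides are simple (F2).

Let $\chi$ be any Dirichlet character. Tensor this isomorphism with $\mu^*\LL_\chi=i^*\LL_\chi\boxtimes\LL_\chi$ and take the direct image with compact supports on $U$. We find that
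$$
(\FF\otimes i^*\LL_\chi)\otimes H^*_c(G,N\otimes\LL_\chi)
$$
is constant on $U$. If $\chi\ne1$, the first factor is not constant by (H), so the second vanishes. Over every finite extension, the trace function of $N$ is thus orthogonal to all non-trivial characters, and hence constant. So $N$ has the same trace functions as the geometrically constant complex with fiber $N_1$. By (F4), $N$ is geometrically constant, a contradiction. The same proof applies to $M^\vee$, with $\FF'$ and $1/i$ in place of $\FF$ and $i$.

Convolution with $M$ or $M^\vee$ is left exact for the perverse $t$-structure by (F1), and it takes constant complexes to constant complexes. The last assertion follows by induction on the number of factors, starting from $\delta$ and applying the first assertion to composition factors.
\end{proof}

\begin{prop}\label{prop:key}
The subspace $H^\circ=\res(W)$ of $H$ is independent of the admissible character $\chi$ and is stable under $\sigma$ and $\Frob_q$. Moreover,
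$$
\phi(c)\cdot\Var_A[S_{n,c}(A)]=\Tr(\sigma\Frob_q\mid H^\circ)+O(q^{-1/2}).
$$
\end{prop}

\begin{proof}
Let $P=\pH^0K_n$, and let $P\to K_n\to Q$ be the truncation triangle. Its terms have weights $\le0$ and carry an action of $\sigma$, so Lemma~\ref{lem:trace} gives a decomposition $s=s_P+s_Q$.

By Lemma~\ref{lem:perverse}, the cohomology sheaves of $Q$ are lisse with unipotent geometric monodromy. So $s_Q$ is a constant function, and it cancels in \eqref{eq:var}. The group $H^j_c(G,P)$ has weights $\le j$ and vanishes for $j>d$, so the mean of $s_P$ is $O(q^{-d/2})$. The stalk $\HH^j(P)_1$ has weights $\le j$ and vanishes for $j>0$. Therefore \eqref{eq:var} equals
$$
\Tr(\sigma\Frob_q\mid\HH^0(P)_1)+O(q^{-1/2}).
$$
The kernel of $\HH^0(P)_1\to H$ is a quotient of $\HH^{-1}(Q)_1$, which has weights $\le-1$. We may thus replace $\HH^0(P)_1$ by its image in $H$.

It remains to identify this image with $\res(W)$. The map $P\to\delta\otimes\HH^0(P)_1$ is surjective, being the largest perverse quotient of $P$ supported at $1$. Since $\omega$ is exact, $W=\omega(P)$ maps onto $\HH^0(P)_1$.
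\end{proof}

\subsection{Proof of Theorem~\ref{thm:variance}}

The formula for the mean follows by summing $S_{n,c}(A)$ over $A$.

For the variance, take $\chi$ as in Theorem~\ref{thm:invariance}. Then the dual $\TT$ of $H^\circ$ is spanned by the contractions. These are defined over $k_0$, so $\Frob_q$ acts trivially on $H^\circ$ for every $q$. By Schur--Weyl duality,
$$
\TT\simeq\End_{\GL(V)}(V^{\otimes n})\simeq\bigoplus_\lambda\End(E_\lambda),
$$
where $\lambda$ runs over the partitions of $n$ with at most $R$ rows and $E_\lambda$ is the corresponding irreducible representation of the symmetric group. The $n$-cycle $\sigma$ acts by conjugation. Its trace on $E_\lambda$ is $(-1)^j$ if $\lambda$ is a hook $(n-j,1^j)$, and zero otherwise \cite[Ex.~4.16]{FH}. Hence
$$
\Tr(\sigma\Frob_q\mid H^\circ)=\sum_\lambda\Tr(\sigma\mid E_\lambda)^2
=|\{\,j:0\le j<n,\ j<R\,\}|=\min\{n,R\},
$$
and Proposition~\ref{prop:key} completes the proof.\qed


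\section{Exhibiting Invariance}\label{sec:invariance}

In this section we establish the two observations of the introduction and deduce Theorem~\ref{thm:invariance}.

\subsection{Traceless endomorphisms}

Suppose $d\ge2$. Then $M^\vee$ is supported on a curve and is not constant, so $K_1$ is perverse by Lemma~\ref{lem:perverse}. Let $K_1^\circ$ be the kernel of $\tr\colon K_1\to\delta$. For admissible $\chi$ we have $\omega(K_1^\circ)=\fsl(V)$.

\begin{lemma}\label{lem:simple}
Let $\chi$ be admissible. Counting multiplicities, at most one composition factor of $K_1^\circ$ is not killed by $\omega$, and such a factor is not supported at $1$.
\end{lemma}

\begin{proof}
By (F3), there is $Z\subseteq K_1$ of weights $\le-1$ with $K_1/Z$ geometrically semisimple. The space $\omega(Z)$ has weights $\le-1$ and lies in $\End(V)$, which is pure of weight zero, so $\omega(Z)=0$. It suffices to show that $K_1/Z$ has at most one summand $\delta$ and at most one other simple summand.

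We have $K_1=R\nu_!(\FF\boxtimes\FF')[2]$, where $\nu(x,y)=(t-x)/(t-y)$. The fiber $\nu^{-1}(1)$ is the diagonal $\Delta$. So $\Hom(K_1,\delta)$ is dual to $H^2_c(U,\FF\otimes\FF')$, which has dimension one by Schur's lemma.

Off $\Delta$, the coordinates $g_j=(a_j-x)/(a_j-y)$ satisfy $g_1\ne g_2$. The linear equations
$$
a_j-x=g_j(a_j-y),\qquad j=1,2,
$$
then give $x$ and $y$ as regular functions of $g_1$ and $g_2$, so $\nu$ is an immersion on $U^2\smallsetminus\Delta$. Thus, on $G\smallsetminus\{1\}$, the sheaf $K_1$ is the extension by zero of a simple perverse sheaf (F2) on the locally closed set $Y=\nu(U^2\smallsetminus\Delta)$. By adjunction, every non-zero quotient of this extension has non-zero restriction to $Y$. A semisimple quotient of it therefore has length at most one.
\end{proof}

\subsection{Avoiding scalar Frobenius}

\begin{lemma}\label{lem:frobenius}
If $d\ge2$ and $R\ge2$, there is an admissible $\chi$ such that no positive power of $\theta_\chi$ is a scalar.
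\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:generic} we can choose $\chi_1,\ldots,\chi_{d-1}$ and $h\ge1$ so that $(\chi_1,\ldots,\chi_{d-1},\alpha)$ is admissible whenever $\alpha^h\ne1$. Write $\theta_\alpha$ for its Frobenius. The coordinate $z=a_d-x$ embeds $U$ in $\Gm$. Let $\GG$ and $\GG'$ be the extensions by zero to $\Gm$ of
$$
\FF\otimes\bigotimes_{j<d}\LL_{\chi_j}(a_j-x)
\qquad\text{and}\qquad
\FF'\otimes\bigotimes_{j<d}\LL_{\bar\chi_j}(a_j-x).
$$

The character $\det(\rho)$ has finite order geometrically \cite[1.3.4]{WeilII}. We take $\chi_{d-1}$ of such large order that the local monodromy of $\det(\GG)$ has larger order at $x=a_{d-1}$ than at any other point of $\Gm$. Then no translation $z\mapsto uz$ with $u\ne1$ preserves the geometric isomorphism class of the generic fiber of $\GG$. Now fix $k$ so large that all these data are defined over it, and so that $\theta_{\alpha_0}$ is a scalar for some character $\alpha_0$ of $k^\times$ with $\alpha_0^h\ne1$.

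Let $\gamma_m$ be the trace function of $\GG$ on $k_m^\times$, and define $\epsilon_m$ by
\begin{equation}\label{eq:correlation}
\sum_{z\in k_m^\times}\gamma_m(uz)\overline{\gamma_m(z)}=\mathbf{1}_{u=1}+\epsilon_m(u).
\end{equation}
For every character $\alpha$ of $k_m^\times$ with $\alpha^h\ne1$, the trace formula over $k_m$ gives
\begin{equation}\label{eq:mellin}
\sum_{u\in k_m^\times}\epsilon_m(u)\alpha(u)=|\Tr\theta_\alpha|^2-1.
\end{equation}
We claim that $\epsilon_1(u)=\epsilon_1(v)$ whenever $u/v$ is an $h$th power in $k^\times$. Granting this, the left side of \eqref{eq:mellin} vanishes for $m=1$ and $\alpha=\alpha_0$. The right side is $R^2-1\ne0$, a contradiction.

To prove the claim, fix such $u,v\in k^\times$ and put $b_m=\epsilon_m(u)-\epsilon_m(v)$. The sum in \eqref{eq:correlation} is the alternating trace of $\Frob_q^m$ on $H^*_c(\Gm,u^*\GG\otimes\GG')$, and this sheaf has integer weights $\le-2$. By Schur's lemma, $H^2_c$ contributes exactly $\mathbf{1}_{u=1}$. The other two groups have negative integer weights. Hence
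$$
b_m=\sum_\beta n_\beta\beta^m,
$$
where the $\beta$ are distinct, the $n_\beta$ are non-zero integers, and each $\beta\bar\beta$ is a negative power of $q$.

Next, if $\alpha^h\ne1$, the eigenvalues $\lambda_j$ of $\theta_\alpha$ have modulus one and their ratios are roots of unity. So $|\Tr\theta_\alpha|^2=\sum_{j,j'}\lambda_j/\lambda_{j'}$ is an algebraic integer. If $\alpha^h=1$, then $\alpha(u)=\alpha(v)$. Fourier inversion on $k_m^\times$ therefore shows that
$$
(q^m-1)\,b_m=\sum_{\alpha^h\ne1}\bigl(|\Tr\theta_\alpha|^2-1\bigr)\bigl(\bar\alpha(u)-\bar\alpha(v)\bigr)
$$
is an algebraic integer.

Extend the $p$-adic absolute value to $\mathbb{C}$. Then $|b_m|_p\le1$ and $|\bar b_m|_p\le1$ for all $m$. By Vandermonde, each sequence $\beta^m$ is a fixed linear combination of shifts of $b_m$, so $|\beta|_p\le1$. In the same way $|\bar\beta|_p\le1$. But $|\beta\bar\beta|_p>1$. So there is no $\beta$, and $b_1=0$.
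\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariance}}\label{subsec:proof-invariance}

We saw in \S\ref{sec:statement} that $\TT$ contains the invariant forms. Scalars act trivially on $W$, so it remains to show that $\fsl(V)$ annihilates $\TT$. We may assume $R\ge2$.

Suppose $d\ge2$, and take $\chi$ from Lemma~\ref{lem:frobenius}. The map $\res$ commutes with Frobenius, so $\theta_\chi$ preserves $\TT$. The stabilizer of $\TT$ in $\GL(V)$ is thus an algebraic group which contains the scalars and is infinite modulo scalars. Passing to its Lie algebra, we find that
\begin{equation}\label{eq:X0}
X_0\TT\subseteq\TT\quad\text{for some non-zero }X_0\in\fsl(V).
\end{equation}

The Lie algebra action $\End(V)\otimes W\to W$ comes from a morphism of complexes. Indeed, $v\otimes v'\in V\otimes V^*$ acts on $V$ by $u\mapsto v'(u)v$ and on $V^*$ by $u'\mapsto-u'(v)v'$. So the action is $\omega(\mathrm{act})$, where
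$$
\mathrm{act}=(\tr*\id)\circ\sum_{j=1}^n(\kappa_j-\kappa_j')\colon\ K_1*K_n\to K_n.
$$
Here $\kappa_j$ exchanges the factor $M$ of $K_1$ with the $j$th factor $M$ of $K_n$, and $\kappa_j'$ does the same for $M^\vee$.

Put $N=\pH^0(K_n^\vee)$, so that $\omega(N)=W^*$. By \eqref{eq:adjunction}, each element of $H^*$ gives a map $\delta\to N$. Let $N_0\subseteq N$ be the sum of their images. It is supported at $1$, and $\omega(N_0)=\TT$.

Now fix $\tau\in H^*$. By \eqref{eq:adjunction}, the morphism $\tau\circ\mathrm{act}$ gives a map $K_1\to N$, which $\omega$ takes to $X\mapsto-X\cdot\omega(\tau)$. Let
$$
J=\ker(K_1^\circ\to N)\ \subseteq\ J'=\ker(K_1^\circ\to N/N_0).
$$
Since $\omega$ is exact,
$$
\omega(J)=\{X\in\fsl(V):X\cdot\omega(\tau)=0\},\qquad
\omega(J')=\{X\in\fsl(V):X\cdot\omega(\tau)\in\TT\}.
$$
By \eqref{eq:X0} we have $\omega(J')\ne0$, so the one composition factor of $K_1^\circ$ not killed by $\omega$ (Lemma~\ref{lem:simple}) occurs in $J'$. It does not occur in $J'/J\subseteq N_0$, because it is not supported at $1$. Hence it occurs in $J$, and $\omega(J)=\omega(K_1^\circ)=\fsl(V)$, as required.

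Finally, suppose $d=1$ and the monodromy is big. The Tannakian category in the definition is that of perverse sheaves on $\Gm$ modulo those of Euler characteristic zero. Its tensor product is induced by convolution and its unit is $\delta$. (The coordinate used in \cite{HKR} differs from ours by a sign, which does not affect $K_n$.) Since $\delta$ is simple with non-zero Euler characteristic, $\Hom(\pH^0K_n,\delta)$ embeds in the corresponding space of morphisms in that category. By hypothesis, the latter has the dimension of $(W^*)^{\GL(V)}$. As $\omega(\tau)$ depends only on $\pH^0(\tau)$, we get $\dim(\TT)\le\dim\,(W^*)^{\GL(V)}$, and equality follows.\qed


\section{Application to Explicit Abelian Varieties}\label{sec:application}

Suppose $p$ is odd, and let $F\in k_0[x]$ be monic and square free of degree $2g\ge2$. Let $\rho$ be the representation on $H^1$ of the Jacobian of the curve
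$$
y^2=F(x)(x-t)
$$
over $k_0(t)$. Katz and Sarnak \cite[\S10.1]{KS} show that $\rho$ has dimension $2g$ and is geometrically simple, punctually pure of weight one, and everywhere tame. They also show that it is unramified on $\mathbb{A}^1$ away from the zeros of $F$, and that the inertia invariants at each zero have codimension one.

\begin{theorem}\label{thm:application}
If $c$ is square free and $\deg(c)\ge2$, then $\phi(c)\cdot\bbE_A[S_{n,c}(A)]$ is the sum of $\Lambda_\rho(f)$ over the $f\in\MM_n$ prime to $c$, and
$$
\frac{\phi(c)}{q^{2n}}\cdot\Var_A[S_{n,c}(A)]
=\min\{n,\ 2g\deg(c)-\deg\gcd(c,F(t))\}+O(q^{-1/2}).
$$
\end{theorem}

\begin{proof}
Hypothesis (H) holds with $w=1$ because $r=2g>1$. Formula \eqref{eq:R} gives
$$
R=2g(d-1)+\bigl(2g-\deg\gcd(c,F(t))\bigr),
$$
and Theorem~\ref{thm:variance} applies.
\end{proof}

When $\gcd(c,F(t))=t$, the limit is $\min\{n,2g\deg(c)-1\}$, as in \cite[Th.~8.3.1]{HKR}. Theorem~\ref{thm:intro} is the case $F=x(x-1)$.


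\begin{thebibliography}{SFFK23}

\bibitem[BS26]{BS}
A.~Bah and K.~V. Shuddhodan, \emph{Uniform stratified vanishing and equidistribution on $\mathbb{G}_m^d$}, arXiv:2608.00304.

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[BKS16]{BKS}
H.~M. Bui, J.~P. Keating, and D.~J. Smith, \emph{On the variance of sums of arithmetic functions over primes in short intervals and pair correlation for $L$-functions in the Selberg class}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 161--185.

\bibitem[Del77]{SGA}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Del80]{WeilII}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[FFK21]{FFK}
A.~Forey, J.~Fres\'an, and E.~Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.

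\bibitem[FH91]{FH}
W.~Fulton and J.~Harris, \emph{Representation theory}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem[GL96]{GL}
O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem[HKR17]{HKR}
C.~Hall, J.~P. Keating, and E.~Roditty-Gershon, \emph{Variance of sums in arithmetic progressions of arithmetic functions associated with higher degree $L$-functions in $\mathbb{F}_q[t]$}, arXiv:1703.09190. Revised version in Algebra Number Theory \textbf{13} (2019), 19--92. We follow the numbering of the 2017 preprint.

\bibitem[HM16]{HM}
D.~Hast and V.~Matei, \emph{Higher moments of arithmetic functions in short intervals: a geometric perspective}, arXiv:1604.02067.

\bibitem[Hoo75]{Hooley}
C.~Hooley, \emph{The distribution of sequences in arithmetic progressions}, Proc. ICM (Vancouver, 1974), vol.~1, 1975, 357--364.

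\bibitem[Kat05]{Katz:MMP}
N.~M. Katz, \emph{Moments, monodromy, and perversity: a Diophantine perspective}, Ann. of Math. Stud. 159, Princeton Univ. Press, 2005.

\bibitem[Kat12]{Katz:CE}
N.~M. Katz, \emph{Convolution and equidistribution}, Ann. of Math. Stud. 180, Princeton Univ. Press, 2012.

\bibitem[KS99]{KS}
N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[KR14]{KR}
J.~P. Keating and Z.~Rudnick, \emph{The variance of the number of prime polynomials in short intervals and in residue classes}, Int. Math. Res. Not. (2014), no.~1, 259--288.

\bibitem[KW01]{KW}
R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$'adic Fourier transform}, Springer, 2001.

\bibitem[Lau87]{Laumon}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

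\bibitem[Rod16]{Rodgers}
B.~Rodgers, \emph{Arithmetic functions in short intervals and the symmetric group}, arXiv:1609.02967.

\bibitem[Saw18]{Sawin}
W.~Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, arXiv:1810.01303.

\bibitem[SFFK23]{QST}
W.~Sawin, A.~Forey, J.~Fres\'an, and E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

\bibitem[Zur26]{Zurbuchen}
B.~Zurbuchen, \emph{Equidistribution and convolution: arithmetic fiber functors}, arXiv:2602.21878.

\end{thebibliography}

\end{document}
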